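\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Noncommutativity as a total colimit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sa}{_{\mathrm{sa}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

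\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Berg and Heunen recover the normal part of a C*-algebra as a colimit of commutative subalgebras, computed among partial algebras. We ask when the whole algebra is such a colimit, computed among C*-algebras, and answer this completely for unital algebras without characters. For instance, an algebra without finite-dimensional representations is such a colimit if and only if it has a real form. If it is moreover separable and absorbs the CAR algebra, then six commutative subalgebras suffice. Four never suffice in the absence of characters.
\end{abstract}

\section{Introduction}

The commutative subalgebras of a C*-algebra model the classical fragments of a quantum system, and it is natural to ask whether the system can be assembled from them. Van den Berg and Heunen~\cite{BH} proved that the normal elements form the colimit of these subalgebras in a category of \emph{partial} C*-algebras, in which only commuting elements can be added or multiplied. They also observed that the statement is false in the category $\Cat{Cstar}$ of unital C*-algebras, because commutative subalgebras cannot tell an algebra from its opposite.

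We show that this symmetry is, apart from low-dimensional representations, the only obstruction to a colimit description in $\Cat{Cstar}$, provided one uses the right subalgebras. The theorem of~\cite{BH} is thereby strengthened in two directions.

First, the colimit becomes \emph{total}: it recovers sums and products of noncommuting elements. A unital C*-algebra without characters is a colimit in $\Cat{Cstar}$ of commutative C*-algebras if and only if it has a real form with none of
\begin{equation}\label{eq:six}
  \R,\quad \C,\quad \HH,\quad M_2(\R),\quad M_2(\C),\quad M_2(\HH)
\end{equation}
as a quotient (Theorem~\ref{thm:complex}). The diagram can be taken to consist of the commutative subalgebras generated by real self-adjoint elements. The algebra need not be separable or nuclear, and need not contain nontrivial projections.

Second, the colimit becomes \emph{finite}. If $A$ is separable, has a real form, and satisfies $A\cong A\otimes M_{2^\infty}$, then $A$ is the colimit of six commutative subalgebras glued along their pairwise intersections (Corollary~\ref{cor:six}). This is within one of the best possible bound, since at least five are needed for every algebra without characters (Proposition~\ref{prop:four}).

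The closest earlier results concern algebras with many projections. For weakly closed algebras, the existence half of the first result is essentially a combination of the work of Dye~\cite{Dye} and Bunce and Wright~\cite{BW1,BW2} on maps between projection lattices with that of Hanche-Olsen~\cite{HO} on enveloping algebras of Jordan algebras. See also~\cite{DH}, and~\cite{HR,Ham} for AW*-algebras. Flori and Fritz~\cite{FF} recover the morphisms out of a von Neumann algebra from partial ones by adding inner automorphisms to the data. The route of~\cite{BW1} goes through linearity of quasi-states. It is closed to us, because quasitraces on simple C*-algebras can be nonlinear, by a result of OpenAI presented in~\cite{BR}. On the finite side, Fritz~\cite{Fritz} studied finite colimits of finite-dimensional commutative algebras, and Slofstra~\cite{Slofstra} encoded finite group presentations by commuting constraints; there the number of commutative pieces depends on the presentation. Our six subalgebras are built on Mermin's pentagram~\cite{Mermin}, whose rigidity is known~\cite{KM}.

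Section~\ref{sec:real} fixes terminology and derives the necessary conditions. Section~\ref{sec:orbits} collects tools that replace continuity, which is not available in advance for maps defined one subalgebra at a time. Section~\ref{sec:matrix} treats $3\times 3$ matrix algebras, and Section~\ref{sec:blocks} applies this to hereditary subalgebras. Section~\ref{sec:total} proves the colimit theorem and its complex variations. Section~\ref{sec:finite} cuts the diagram down to six subalgebras.

\section{Real forms}
\label{sec:real}

C*-algebras are nonzero and unital, and morphisms preserve units. Ideals and hereditary subalgebras are closed but need not be unital. A \emph{real C*-algebra} is a norm-closed real *-algebra of operators on a real Hilbert space. Functional calculus of self-adjoint elements, positivity, quotients and hereditary subalgebras behave as in the complex case; see~\cite{Li}. By a \emph{representation} we mean a real *-homomorphism into $B(\cH)$, for a real Hilbert space $\cH$, that need not be unital.

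A \emph{real form} of a complex C*-algebra $A$ is a closed real *-subalgebra $R$ with $A=R\oplus iR$. Real forms correspond to involutive *-antiautomorphisms $\tau$, by $R=\{a\mid \tau(a)=a^*\}$. Complexification is left adjoint to restriction of scalars, and so preserves colimits.

\begin{definition}
A \emph{context} of a real C*-algebra $R$ is a closed unital subalgebra consisting of self-adjoint elements; it is isomorphic to some $C(X,\R)$. A \emph{partial representation} is a function $f\colon R\sa\to B(\cH)\sa$ that is a unital *-homomorphism on every context.

An algebra is \emph{the colimit of a family} of its subalgebras if it is the colimit of the diagram formed by the members of the family and their pairwise intersections.
\end{definition}

Self-adjoint elements share a context exactly when they commute. Hence partial representations are the cocones with vertex $B(\cH)$ on the diagram of all contexts; this is the argument of~\cite{BH}. Our task is to extend them to representations. Note that $f(\varphi(a))=\varphi(f(a))$ for continuous $\varphi\colon\R\to\R$.

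\begin{definition}
A real C*-algebra is \emph{narrow} if the spectrum of each self-adjoint element has at most two points. It is \emph{wide} if it has no narrow quotient.
\end{definition}

The algebras~\eqref{eq:six} are narrow. Conversely, let $Q$ be simple and narrow. If $Q\sa=\R$, then $x^*x$ and $xx^*$ are always scalars, so $Q$ is a division algebra, and hence is $\R$, $\C$ or $\HH$. Otherwise $Q$ has a nontrivial projection $p$, and the corners of $p$ and $1-p$ have only scalar self-adjoint elements. A nonzero element of $pQ(1-p)$ then shows that $p$ and $1-p$ are equivalent, so $Q\cong M_2(pQp)$. Thus $R$ is wide if and only if none of~\eqref{eq:six} is a quotient of $R$.

\begin{proposition}\label{prop:necessary}
If $A$ is the colimit in $\Cat{Cstar}$ of any diagram of commutative C*-algebras, then $A$ has a real form. If $A$ has no characters, this real form is wide.
\end{proposition}
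\begin{proof}
The coprojections $C\to A$ also form a cocone with vertex $A\op$. The mediating morphism is a *-antihomomorphism $\tau\colon A\to A$ that fixes their images, and $\tau^2=\mathrm{id}$ by uniqueness. Each $C\sa$ is mapped into a context of the corresponding real form $R$.

Suppose that $R$ has a narrow quotient $Q$. The nontrivial contexts of $Q$ are copies of $\R^2$, and distinct ones meet only in the scalars. Choose a real character on each. Composing with the maps $C\sa\to Q$ and complexifying gives a cocone with vertex $\C$, and hence a character of $A$.
\end{proof}

\section{Unitary orbits}
\label{sec:orbits}

Fix a real C*-algebra $R$. Write $\her(b)=\overline{bRb}$ for $b\geq0$, and $\Id(b)$ for the closed ideal generated by $b$. Recall that $\her(x^*x)\cong\her(xx^*)$ by polar decomposition. Let $U$ and $G$ be the identity components of the groups of unitary and of invertible elements. The closure $\overline G$ is closed under products and contains all positive elements.

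\begin{lemma}\label{lem:perturb}
Let $c_n\to c$ be positive elements and $\varepsilon>0$. There are a continuous function $\varphi$ with $\varphi(0)=0$ and unitaries $u_n\to1$ in $U$ such that $\varphi(c_n)$ acts as a unit on $u_n(c-\varepsilon)_+u_n^*$ for large $n$.
\end{lemma}
\begin{proof}
First let $p,q$ be positive contractions with $\eta=\|qp\|\leq 1/20$. For $\|z\|\leq2\eta$, put
\[
  k(z)=pz^*q-qzp,\qquad \Phi(z)=qp+qpz^*qp+e^{k(z)}-1-k(z).
\]
Then $\|\Phi(0)\|=\eta$, and $\Phi$ has Lipschitz constant at most $\eta^2+2(e^{4\eta}-1)<1/2$. So $\Phi$ has a fixed point $z$ in this ball. As $k(z)$ is skew-adjoint, $u=e^{k(z)}$ lies in $U$, and $\|u-1\|\leq4\eta$. The fixed point equation reads
\[
  u=(1-qp)+(z-qzp)+(pz^*q-qpz^*qp).
\]
Therefore $yux=0$ whenever $px=x$ and $yq=y$.

Now choose continuous functions $\alpha,\beta,\varphi\colon[0,\infty)\to[0,1]$ such that $\alpha\beta=0$, $\alpha=1$ on $[\varepsilon,\infty)$, $\beta=1$ on $[0,\varepsilon/2]$, $\varphi=1$ on $[\varepsilon/2,\infty)$, and $\varphi(0)=0$. Since $\beta(c_n)\alpha(c)\to0$, we may apply the above with $p=\alpha(c)$, $q=\beta(c_n)$, $x=(c-\varepsilon)_+$ and $y=1-\varphi(c_n)$.
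\end{proof}

For $b\geq0$, let $\cO(b)$ be the closure of $\{ucu^*\mid u\in U,\ c\in\her(b)_+\}$.

\begin{lemma}\label{lem:orbit}
Let $c\in\cO(b)$.
\begin{enumerate}
\item[(a)] $\her(c)_+\subseteq\cO(b)$.
\item[(b)] $scs^*\in\cO(b)$ for all $s\in\overline G$.
\item[(c)] For each $\varepsilon>0$ there are $u\in U$ and $\delta>0$ with $u(c-\varepsilon)_+u^*\in\her((b-\delta)_+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c=\lim c_n$, where each $c_n\geq0$ lies in a $U$-conjugate of some $\her((b-\delta_n)_+)$. Then (c) follows from Lemma~\ref{lem:perturb}. Part (a) holds because the elements $cxc=\lim c_nxc_n$ with $x\geq0$ are dense in $\her(c)_+$. For (b), put $x=sc^{1/2}\in\overline G$. Polar decomposition of elements of $G$ near $x$ shows that $xx^*$ is a limit of $U$-conjugates of $x^*x\in\her(c)$.
\end{proof}

The next three lemmas spread agreement between a partial representation and a representation from a few elements to all of them.

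\begin{lemma}\label{lem:analytic}
Let $c\in R\sa$. Suppose that each partial representation $f$ of $R$ comes with a representation $\pi_f$ such that $f(ucu^*)=\pi_f(ucu^*)$ for $u\in U$ near $1$. Then this equation holds for all $u\in U$.
\end{lemma}
\begin{proof}
The hypothesis for $f\circ\Ad u_0$ shows that $u\mapsto f(ucu^*)$ is real analytic near $u_0$. Now apply the identity theorem on the connected Banach--Lie group $U$.
\end{proof}

\begin{lemma}\label{lem:spectral}
Let $S$ and $S'$ be bounded self-adjoint operators on $\cH$ and on a closed subspace $\cH'$. If $\varphi(S)\psi(S')=0$ for all continuous $\varphi,\psi\geq0$ with $\varphi\psi=0$, then $S=S'$ on $\cH'$.
\end{lemma}
\begin{proof}
The spectral measures satisfy $E'(V)\leq E(\overline V)$ for open $V\subseteq\R$. Taking monotone limits gives $E'(-\infty,\lambda]\leq E(-\infty,\lambda]$ and $E'(\lambda,\infty)\leq E(\lambda,\infty)$. So $E(-\infty,\lambda]$ and $E'(-\infty,\lambda]$ agree on $\cH'$ for every $\lambda$.
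\end{proof}

\begin{lemma}\label{lem:spread}
Let $f$ be a partial representation and $\pi$ a representation of $R$ on $\cH$, and let $b\geq0$. Suppose that $\pi(Rb)\cH$ has dense span in $\pi(1)\cH$, and that $f(ucu^*)=\pi(ucu^*)$ for all $u\in U$ and $c\in\her(b)_+$. Then $f(a)\pi(1)=\pi(a)$ for all $a\in R\sa$.
\end{lemma}
\begin{proof}
If $c\in\cO(b)$, then $f$ and $\pi$ agree on each $(c-\varepsilon)_+$ by Lemma~\ref{lem:orbit}(c), and hence on $c$. Let $\varphi,\psi$ be as in Lemma~\ref{lem:spectral} and $s\in G$. The element $c=\psi(a)sb^2s^*\psi(a)$ lies in $\cO(b)$ and is orthogonal to $\varphi(a)$. Hence $\varphi(f(a))\pi(c)=0$, and so $\varphi(f(a))\pi(\psi(a))\pi(sb)=0$. Since $G$ spans $R$, we get $\varphi(f(a))\pi(\psi(a))=0$. Apply Lemma~\ref{lem:spectral} with $\cH'=\pi(1)\cH$.
\end{proof}

\section{Matrix algebras}
\label{sec:matrix}

We need Gleason's theorem~\cite{Gleason} only in dimension three: a nonnegative function on the projections of $M_3(\R)$ that is additive on orthogonal pairs extends to a linear functional. In the following proof, Step~1 is a computation of Jacobson and Rickart~\cite{JR}, Step~2 adapts the use of isoclinic projections in~\cite{Chr}, and Step~3 is a local version of von Neumann's coordinatization, as used in~\cite{Dye,HR}.

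\begin{proposition}\label{prop:matrix}
For any unital real C*-algebra $D$, every partial representation $f$ of $R=M_3(D)$ extends to a representation.
\end{proposition}
\begin{proof}
Let $e_1,e_2,e_3$ be the standard basis of the right module $D^3$. For $\xi\in D^3$ with $\xi^*\xi$ invertible, let $[\xi]=\xi(\xi^*\xi)^{-1}\xi^*$ be the projection onto $\xi D$.

\emph{Step 1: scalar matrices.} Gleason's theorem, applied to vector states, shows that $f$ is linear on $M_3(\R)\sa$. It preserves squares, and hence Jordan products. Put $E_{ii}=f(e_{ii})$, and for $i\neq j$ put $S_{ij}=f(e_{ij}+e_{ji})$ and $E_{ij}=E_{ii}S_{ij}E_{jj}$. For distinct $i,j,k$, the Jordan relations give
\[
  S_{ij}=E_{ij}+E_{ji},\qquad S_{ij}^2=E_{ii}+E_{jj},\qquad S_{ij}S_{jk}+S_{jk}S_{ij}=S_{ik}.
\]
So the $E_{ij}$ are matrix units, and we may identify $\cH$ with $\cK^3$ in such a way that $f$ acts on $M_3(\R)\sa$ by the standard representation. Likewise, $f$ extends to a representation on each unitary conjugate of $M_3(\R)$.

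\emph{Step 2: $\|f([\xi])-E_{ii}\|<1$ for $\xi$ near $e_i$.} We may assume that $i=1$ and $\xi^*\xi=1$. Let $\theta=\arcsin(1/4)$ and $\omega=e_1\cos\theta+e_2\sin\theta$. Call two vectors \emph{linked} if they are $we_1$ and $w\omega$ for a unitary $w$. By Step~1, $f$ sends the projections of linked vectors to projections at distance at most $1/4$.

The Gram--Schmidt process turns $(\xi,\omega,e_3)$ into an orthonormal basis $(\xi,\eta,\nu)$ near $(e_1,e_2,e_3)$. Here $\omega=\xi\alpha+\eta\beta$, with $\alpha$ near $\cos\theta$ and $\beta$ near $\sin\theta$. The element $\gamma=(\beta^*)^{-1}(1-\alpha^*)\cos\theta$ is near $\cos\theta\tan(\theta/2)<\sin\theta$. So
\[
  \zeta=\xi\cos\theta+\eta\gamma+\nu(\sin^2\theta-\gamma^*\gamma)^{1/2}
\]
is a unit vector with $\xi^*\zeta=\omega^*\zeta=\cos\theta$. For $\chi\in\{\xi,\omega\}$, the pair $\chi$, $(\zeta-\chi\cos\theta)/\sin\theta$ is orthonormal and near an orthonormal pair in $\R^3$, so it extends to an orthonormal basis. Thus consecutive members of $\xi,\zeta,\omega,e_1$ are linked, and $\|f([\xi])-E_{11}\|\leq3/4$.

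\emph{Step 3: coordinates.} Let $\{i,j,k\}=\{1,2,3\}$, and let $\xi$ have $\xi_i=1$ and $\xi_j,\xi_k$ small. By Step~2, the range of $f([\xi])$ is a graph over the $i$th summand of $\cK^3$. That is, it is the range of a unique column $\Gamma\in B(\cK)^3$ with $\Gamma_i=1$. Since $[\xi]$ lies below the orthogonal sum $[e_i+e_j\xi_j]+[e_k]$, the entry $\Gamma_j$ depends only on $\xi_j$. Call it $g_{ji}(\xi_j)$. By Step~1, $g_{ji}(t)=t$ for small real $t$.

For small $x,y,z\in D$, the vectors $e_i-e_jx^*-e_ky^*$ and $e_i(x+yz)+e_j+e_kz$ are orthogonal. So are the corresponding graphs, whence
\[
  g_{ij}(x+yz)+g_{ji}(-x^*)^*+g_{ki}(-y^*)^*g_{kj}(z)=0 .
\]
Taking $y=0$ gives $g_{ij}(x)=-g_{ji}(-x^*)^*$, and therefore
\[
  g_{ij}(x+yz)=g_{ij}(x)+g_{ik}(y)g_{kj}(z).
\]
Taking $z$ to be a real scalar shows that $g_{ij}$ is additive and homogeneous near $0$, so it agrees near $0$ with a linear map. Taking $x=0$ and either $y$ or $z$ scalar shows that these six linear maps coincide. The last two identities then say that this common map $g\colon D\to B(\cK)$ is a *-homomorphism, and it is unital.

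Let $\pi=M_3(g)$ and $p=[e_1]$. Then $f(upu^*)=\pi(upu^*)$ for $u$ near $1$, and hence for all $u\in U$ by Lemma~\ref{lem:analytic}.

\emph{Step 4: the corner.} Let $d\in D\sa$ and $z=d\otimes1$, and let $\varphi,\psi\geq0$ be continuous with $\varphi\psi=0$. For $j=2,3$, the projection $p_j=[e_1+e_j\psi(d)]$ lies in the $U$-orbit of $p$. The element $\varphi(z)$ commutes with $p$ and $p_j$, and $\varphi(z)p=\varphi(z)p_j$. Hence $\varphi(f(z))\pi(p-p_j)=0$. Because
\[
  (p-p_j)^2=\psi(d)^2(1+\psi(d)^2)^{-1}\otimes(e_{11}+e_{jj}),
\]
it follows that $\varphi(f(z))\psi(\pi(z))=0$. Lemma~\ref{lem:spectral} gives $f(z)=\pi(z)$, so $f(zp)=f(z)f(p)=\pi(zp)$. The same argument applies to $f\circ\Ad u$ and $\pi\circ\Ad u$ for $u\in U$. Lemma~\ref{lem:spread} with $b=p$ finishes the proof.
\end{proof}

\section{Blocks}
\label{sec:blocks}

A wide algebra need not contain any matrix units, but it has enough hereditary subalgebras of matrix form.

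\begin{definition}
A \emph{block} of $R$ is a hereditary subalgebra together with an identification with $M_3(E)$, where $E$ is a possibly nonunital real C*-algebra with a strictly positive element $h$. We identify $E$ with $E\otimes e_{11}\subseteq R$. An element of $R$ is \emph{small} if it lies in $\cO(h)$ for some block.
\end{definition}

\begin{lemma}\label{lem:blocks}
If $R$ is wide, then finitely many blocks generate $R$ as an ideal, and $R\sa$ generates $R$ as a real C*-algebra.
\end{lemma}
\begin{proof}
Let $M$ be a maximal ideal. As $R/M$ is not narrow, functional calculus gives pairwise orthogonal $a_1,a_2,a_3\in R_+\setminus M$. As $R/M$ is simple, there are $r,r'\in R$ such that $y=a_2ra_1$ and $v_3=a_3r'|y|$ lie outside $M$. Let $y=w|y|$ be the polar decomposition in a faithful representation. Put $v_1=h=|v_3|\in\her(|y|)$ and $v_2=wh\in\overline{yR}$. Then $v_i^*v_j=\delta_{ij}h^2$. Writing $v_i=w_ih$ for the polar decompositions, $(d_{ij})\mapsto\sum w_id_{ij}w_j^*$ identifies $M_3(\her(h))$ with $\her(\sum v_iv_i^*)$. This block is not contained in $M$. Since $R$ is unital, the first claim follows.

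For the second we use an argument of Herstein~\cite{Her}. Let $S$ be the closed subalgebra generated by $R\sa$. For $a,b\in R\sa$ and $x,y\in R$,
\begin{gather*}
  [a,x]=(ax+x^*a)-(x+x^*)a,\qquad [a,b]x=[a,bx]-b[a,x],\\
  y[a,b]x=[a,b]xy-[[a,b]x,y].
\end{gather*}
The first identity gives $[S,R]\subseteq S$, and the others then give $\Id([a,b])\subseteq S$. In a block, the commutator of $h\otimes e_{11}$ and $h\otimes(e_{12}+e_{21})$ generates the block as an ideal. So $S=R$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $f$ be a partial representation of $R$, let $M_3(E)$ be a block, and let $c\in\cO(h\otimes1)$. If $c$ acts as a unit on a closed *-subalgebra $S\subseteq R$, then the restriction of $f$ to $S\sa$ extends to a representation of $S$.
\end{lemma}
\begin{proof}
We have $S\subseteq\her((c-1/2)_+)$. By Lemma~\ref{lem:orbit}(c), after conjugating the block we may assume that $S=M_3(D)$ with $D=\her((h-\delta)_+)$. The element $k=\min(1,h/\delta)\otimes1$ acts as a unit on $S$. Let $D^+$ be $D$ with a new unit adjoined. Multiplication by $k$ is a linear *-preserving map $M_3(D^+)\to R$, whose range commutes with $k$, and $(km)(km')=k(kmm')$. Hence $m\mapsto f(km)$ restricts to a partial representation of $M_3(D^+)$ on $\ker(1-f(k))$. It extends to a representation by Proposition~\ref{prop:matrix}. For $m\in S\sa$ we have $km=m$, and $f(m)=f(k)f(m)$ is supported on $\ker(1-f(k))$.
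\end{proof}

The representations on nearby blocks can be glued together.

\begin{proposition}\label{prop:regular}
If a partial representation $f$ of $R$ is nonzero on some small element, then there is a nonzero representation $\pi$ of $R$ with $f(a)\pi(1)=\pi(a)$ for all $a\in R\sa$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:orbit}(c), there are a block and $\delta>0$ such that $f$ does not vanish on $D_+$, where $D=\her(b)$ and $b=(h-\delta)_+$. Put $k=\min(1,h/\delta)$ and $v_i=k\otimes e_{i1}$.

\emph{Step 1: nearby blocks.} Call $(x,y)\in R^2$ \emph{admissible} if $\|x-v_1\|$ and $\|y-v_2\|$ are less than $1/3$. Then
\[
  s=1+(x-v_1)v_1^*+(y-v_2)v_2^*
\]
lies in $G$, and sends $v_1d,v_2d,v_3d$ to $xd,yd,v_3d$ for $d\in D$. So the hereditary subalgebra $S_{x,y}=sM_3(D)s^*$ is spanned by the elements $zdz'^*$ with $d\in D$ and $z,z'\in\{x,y,v_3\}$. The element $r=s(k\otimes1)s^{-1}$ is a left unit for $S_{x,y}$. Put
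\[
  Y=r^*r+(1-r)^*(1-r)\geq1/2,\qquad c=rY^{-1}r^*.
\]
If $rt=t$, then $Yt=r^*t$, so $ct=t$. Thus $c$ acts as a unit on $S_{x,y}$. It is dominated by a multiple of $s(k^2\otimes1)s^*$, so $c\in\cO(h\otimes1)$ by Lemma~\ref{lem:orbit}. Lemma~\ref{lem:flat} gives a representation $\pi_{x,y}$ of $S_{x,y}$ that extends $f$.

\emph{Step 2: compatibility.} Let $z\neq0$ be a real linear combination of $x$ and $y$. The span of the elements $tdt'^*$ with $d\in D$ and $t,t'\in\{z,v_3\}$ is $s\her(b')s^*$, where $b'=b\otimes P$ for a projection $P\in M_3(\R)$ of rank two. Now
\[
  s\her(b')s^*=\her(sb's^*)\cong\her(b'^{1/2}s^*sb'^{1/2})=\her(b')\cong M_2(D),
\]
and $M_2(D)$ is generated by its self-adjoint elements. So on this subalgebra $\pi_{x,y}$ is determined by $f$. Consequently
\[
  T(z,d)=\pi_{x,y}(zdv_3^*)
\]
does not depend on the admissible pair whose span contains $z$. Changing $x$ and $y$ one at a time shows that the representation $\sigma(d)=\pi_{x,y}(v_3dv_3^*)$ of $D$ does not depend on the pair either. If $z,z'$ lie in the span of one admissible pair, then $T(z+z',d)=T(z,d)+T(z',d)$ and
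\begin{equation}\label{eq:inner}
  T(z,d)^*\,T(z',d')=\sigma(d^*z^*z'd').
\end{equation}

Let $V$ be the open ball of radius $1/6$ around $v_1$, and let $x,x'\in V$. With $y=v_2+x'-x$, the pairs $(x,y)$, $(x,v_2)$ and $(x',v_2)$ are admissible, and $x+y=x'+v_2$. Hence
\[
  T(x',d')=T(x,d')+T(y,d')-T(v_2,d').
\]
Each of $x,y,v_2$ shares an admissible span with $x$. Therefore~\eqref{eq:inner} holds for all $z,z'\in V$.

\emph{Step 3: induction.} Induce $\sigma$ to $R$ in the sense of Rieffel~\cite{Rieffel}. That is, let $R$ act by left multiplication on the separated completion $\cK$ of $\overline{RD}\otimes\cH$ for the form $\langle t\otimes\xi,t'\otimes\xi'\rangle=\langle\xi,\sigma(t^*t')\xi'\rangle$. Since $V$ spans $R$, equation~\eqref{eq:inner} shows that
\[
  W(xd\otimes\xi)=T(x,d)\xi\qquad(x\in V,\ d\in D)
\]
defines an isometry $W\colon\cK\to\cH$. Put $\pi(a)=W(a\otimes1)W^*$. Then $\pi(Rb)\cH$ has dense span in $\pi(1)\cH$. For $t\in\overline{RD}$, the operator $L_t\colon\xi\mapsto t\otimes\xi$ satisfies $L_tL_t^*=tt^*\otimes1$. So for $x\in V$ and $d\in D_+$,
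\[
  \pi(xd^2x^*)=T(x,d)T(x,d)^*=\pi_{x,v_2}(xd^2x^*)=f(xd^2x^*).
\]
Taking $x=uv_1$ gives $\pi(udu^*)=f(udu^*)$ for all $d\in D_+$ and $u\in U$ near $1$. In particular $\pi\neq0$. With the block and $\delta$ fixed, the construction of $\pi$ applies to every partial representation, so Lemma~\ref{lem:analytic} extends the equation to all $u\in U$. Now apply Lemma~\ref{lem:spread}.
\end{proof}

\section{Total colimits}
\label{sec:total}

It remains to exclude partial representations that vanish on all small elements. This takes an argument, because $f$ is not known to be subadditive or monotone.

\subsection{Negligible elements}

In this subsection $f$ is a partial representation of $R$ that vanishes on all small elements. Call $a\in R_+$ \emph{negligible} if it is a limit of elements $a_n\geq0$ with $f(a_n)=0$. The negligible elements form a closed set.

\begin{lemma}\label{lem:neg}
Let $a$ be negligible.
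\begin{enumerate}
\item[(a)] Every element of $\her(a)_+$ is negligible.
\item[(b)] If $e$ is small and commutes with $a$, then $a+e$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\geq0$, the elements $(a_n-1/n)_+\,x\,(a_n-1/n)_+$ converge to $axa$. A function of $a_n$ that vanishes at $0$ acts as a unit on the $n$th of them, so $f$ annihilates them all. This proves (a). For (b), Lemma~\ref{lem:perturb} gives $u_n\to1$ in $U$ with $f(u_n(a-\varepsilon)_+u_n^*)=0$. Also $f(u_neu_n^*)=0$. These two elements commute, so $f$ annihilates their sum. Let $n\to\infty$, and then $\varepsilon\to0$.
\end{proof}

The next lemma is the key step. It uses the spare room provided by $e$ to replace a noncommuting sum by two orthogonal sums.

\begin{lemma}\label{lem:room}
Let $a$ be negligible and $e$ a small contraction with $ea=0$. If $y\in R$ satisfies $ey=0$ and $ye=y$, then $a+yy^*$ is negligible.
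\end{lemma}
\begin{proof}
Fix $\varepsilon>0$, and put
\[
  w=\min(1,a/\varepsilon),\quad m=(y^*w(1-w)y)^{1/2},\quad x_1=wy+m,\quad x_2=(1-w)y-m.
\]
Since $e$ acts as a unit on $m$, we have $ma=mw=my=0$. It follows that
\[
  y=x_1+x_2,\qquad x_2^*x_1=0,\qquad x_2^*(a-\varepsilon)_+=0.
\]
The element $b=(a-\varepsilon)_++x_1x_1^*$ lies in $\her(a+e)$, so it is negligible by Lemma~\ref{lem:neg}.

Next, $n=(1-w)y$ satisfies $n^2=mn=0$. So $m+\delta-n=(m+\delta)(1-n/\delta)$ lies in $G$ for $\delta>0$, and $-x_2\in\overline G$. Thus $x_2x_2^*=x_2e^2x_2^*$ is small by Lemma~\ref{lem:orbit}. It is orthogonal to $b$, so $b+x_2x_2^*$ is negligible. Twice this element dominates $(a-\varepsilon)_++yy^*$, which is therefore negligible too. Let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $a$ be negligible and $e\in\her(a)$ small. Then $a+j$ is negligible for every $j\in\Id(e)_+$.
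\end{lemma}
\begin{proof}
Let $\delta>0$ and $y\in R(e-\delta)_+$. Choose positive contractions $e_0,e_1,e_2$, given by functions of $e$ that vanish at $0$, with $ye_0=y$, $e_0e_1=e_0$ and $e_1e_2=e_1$. Put $a'=(1-e_2)a(1-e_2)$ and $y'=(1-e_2)y$. The element $(e_2-e_1)+a'$ of $\her(a)_+$ is negligible. Lemma~\ref{lem:room}, with $e_0$ in the role of $e$, shows that $(e_2-e_1)+a'+y'y'^*$ is negligible. This element commutes with the small element $e_1$, so $e_2+a'+y'y'^*$ is negligible. A multiple of it dominates $a+yy^*$, which is therefore negligible.

By iteration, $a+\sum_iy_iy_i^*$ is negligible for finitely many such $y_i$. Hence so is $a+xx^*$ whenever $x=\sum_i y_ir_i$ with $r_i\in R$. As $\delta$ varies, such $x$ approximate $j^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:singular}
If $R$ is wide and $f$ vanishes on all small elements, then $\cH=0$.
\end{proposition}
\begin{proof}
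Call an ideal negligible if all its positive elements are. Let $J$ be a negligible ideal and $M_3(E)$ a block. We claim that $J+\Id(h)$ is negligible. Let $g\in J_+$ and $\delta>0$, and put
\[
  e=(h-\delta)_+,\qquad k=(1-h/\delta)_+,\qquad v=h\otimes e_{21},\qquad e'=vgv^*.
\]
Both $e$ and $e'$ are small, the latter after permuting the indices of the block. The element $kgk+e'\in J$ is orthogonal to $e$, so $kgk+e'+e$ is negligible. Two applications of Lemma~\ref{lem:ideal} show that $kgk+j'+j$ is negligible for all $j'\in\Id(e')_+$ and $j\in\Id(e)_+$.

Since $v^*v=h^2$, we have $hg^{1/2}\in\Id(e')$. Since $1-k\in Rh$, also $(1-k)g^{1/2}\in\Id(e')$. Thus $g\leq2kgk+2j'$ for some $j'\in\Id(e')_+$, and $g+j$ is negligible for all $j\in\Id(e)_+$. Every positive element of $J+\Id(e)$ is dominated by such a sum. Letting $\delta\to0$ proves the claim.

Starting from $J=0$, Lemma~\ref{lem:blocks} now shows that $1$ is negligible. So $f(a)=0$ for some invertible $a\geq0$, and $1=f(a)f(a^{-1})=0$.
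\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:real}
Every wide real C*-algebra is the colimit of its contexts in the category of real C*-algebras.
\end{theorem}
\begin{proof}
A cocone with vertex $B\subseteq B(\cH)$ gives a partial representation $f$. Choose a maximal orthogonal family of nonzero closed subspaces of $\cH$ that are invariant under $f(R\sa)$, and on each of which $f$ extends to a representation. Then $f$ restricts to a partial representation on the orthogonal complement of their sum. By maximality and Proposition~\ref{prop:regular}, this restriction vanishes on all small elements. So the complement is zero by Proposition~\ref{prop:singular}, and $f$ extends to a representation of $R$. Since $R\sa$ generates $R$ by Lemma~\ref{lem:blocks}, the extension is unique and takes values in $B$.
\end{proof}

\subsection{Variations}

For complex algebras the theorem takes the following form.

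\begin{theorem}\label{thm:complex}
For a unital C*-algebra $A$ without characters, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is the colimit in $\Cat{Cstar}$ of some diagram of commutative C*-algebras;
\item[(b)] $A$ has a real form with none of the algebras~\eqref{eq:six} as a quotient;
\item[(c)] for some involutive *-antiautomorphism $\tau$, the algebra $A$ is the colimit in $\Cat{Cstar}$ of its commutative C*-subalgebras fixed pointwise by $\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:necessary} shows that (a) implies (b). The subalgebras in (c) are the complexified contexts of the real form, so (b) implies (c) by Theorem~\ref{thm:real}. Clearly (c) implies (a).
\end{proof}

\begin{corollary}
A unital C*-algebra with no irreducible representation of dimension $1$, $2$ or $4$ is a colimit of commutative C*-algebras if and only if it has a real form. A simple unital C*-algebra is such a colimit if and only if it has a real form and is not $M_2(\C)$.
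\end{corollary}
\begin{proof}
The complexifications of~\eqref{eq:six} have irreducible representations of dimension $1$, $2$ or $4$, which gives the first claim. The simple algebras it leaves out are $\C$, which is commutative; $M_2(\C)$, whose real forms are narrow; and $M_4(\C)$, which has the wide real form $M_4(\R)$.
\end{proof}

\begin{remark}
Thus the Cuntz algebras, the irrational rotation algebras, the Calkin algebra, and the reduced C*-algebras of nonamenable discrete groups are all colimits in $\Cat{Cstar}$ of commutative subalgebras. Being isomorphic to the opposite algebra is not enough: Jones~\cite{Jones} constructed a $\mathrm{II}_1$ factor that has antiautomorphisms but no involutive one.
\end{remark}

\section{Finite colimits}
\label{sec:finite}

Theorem~\ref{thm:real} uses all contexts. We first reduce to countably many.

\begin{lemma}\label{lem:countable}
A separable wide real C*-algebra $D$ is the colimit of a countable family of contexts.
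\end{lemma}
\begin{proof}
For a countable family $\cF$ of contexts, let $L(\cF)$ be the colimit of its members and their pairwise intersections. It is separable. By Theorem~\ref{thm:real}, $D$ is the directed colimit of the $L(\cF)$. Since any countably many such families lie in a single one, each element of the kernel of $L(\cF)\to D$ becomes zero in some $L(\cF')$. By separability, one $\cF'\supseteq\cF$ works for the whole kernel. Start with a family $\cF_1$ that generates $D$, and put $\cF_{n+1}=\cF_n'$. Then $L(\bigcup_n\cF_n)=\varinjlim L(\cF_n)\cong D$.
\end{proof}

Let $M=\bigotimes_{n\geq1}M_2(\R)$ be the real CAR algebra. Write $X^n$ and $Z^n$ for the two real Pauli matrices in the $n$th factor; superscripts on $X$ and $Z$ are always indices.

\begin{theorem}\label{thm:six}
For every separable real C*-algebra $R$, the algebra $M\otimes R$ is the colimit of six of its contexts.
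\end{theorem}
\begin{proof}
The algebra $D=M_4(R)$ is wide, so it is the colimit of contexts $E_1,E_2,\dots$. We work in $M\otimes M\otimes M\otimes D\cong M\otimes R$. Subscripts $1,2,3$ indicate the three copies of $M$, and $X_j$ and $Z_j$ denote the families $(X_j^n)_n$ and $(Z_j^n)_n$. Define two sequences of pairwise orthogonal projections by
\[
  P_m=\frac{1-X_1^m}{2}\prod_{n<m}\frac{1+X_1^n}{2},\qquad
  Q_m=\frac{1-X_2^m}{2}\prod_{n<m}\frac{1+X_2^n}{2}.
\]
Let $\cX$ be the context generated by $X_1$ and all $P_mE_m$. Enumerate the following commuting pairs as $(x_k,z_k)_{k\geq1}$:
\begin{enumerate}
\item[(i)] $(P_me,\,Z_1^n)$, for $n>m$ and $e$ in a countable dense subset of $E_m$;
\item[(ii)] $((P_l+Z_1^mP_lZ_1^m)e,\,Z_1^m)$, for $m<l$ and $e$ in a countable dense subset of $E_m\cap E_l$.
\end{enumerate}
Each $x_k$ lies in $\cX$, because $Z_1^mP_lZ_1^m$ is a polynomial in $X_1$ and lies below $P_m$. The six contexts are generated as follows:
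\begin{align*}
  C_1&=\langle \cX,X_2,X_3\rangle, & C_2&=\langle \cX,Z_2,Z_3\rangle,\\
  C_3&=\langle Z_1,X_2,Z_3\rangle, & C_4&=\langle Z_1,Z_2,X_3\rangle,
\end{align*}
\begin{align*}
  C_5&=\langle X_1^nX_2^nX_3^n,\ X_1^nZ_2^nZ_3^n,\ Z_1^nX_2^nZ_3^n,\ Z_1^nZ_2^nX_3^n\mid n\geq1\rangle,\\
  C_6&=\langle Q_kX_3^k,\ Q_kZ_3^n,\ Q_kx_k,\ Q_kz_k\mid n>k\geq1\rangle.
\end{align*}
In each case the generators are self-adjoint and commute. The first five contexts contain a sequence of Mermin pentagrams. Each listed generator of $C_5$ or $C_6$ lies in one of $C_1,\dots,C_4$. These four generate the whole algebra, since conjugates of $P_me$ by products of members of $Z_1$ sum to $e$.

Let morphisms $C_i\to B$ be given that agree on intersections. We must extend them to the whole algebra. Denote the images of elements of $\cX$, $X_j$ and $Z_j$ by the same letters, so that all computations below take place in $B$. By inspection of $C_1,\dots,C_4$, the three subalgebras
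\[
  B_1=\langle\cX,Z_1\rangle,\qquad B_2=\langle X_2,Z_2\rangle,\qquad B_3=\langle X_3,Z_3\rangle
\]
of $B$ commute with each other.

\emph{Step 1: the fifth context.} Put $c_j=(X_j^mZ_j^n)^2\in B_j$. The involution $X_1^mX_2^mX_3^m$ commutes with the three generators of $C_5$ of index $n$ that involve $Z$. This gives $c_2c_3=c_1c_3=c_1c_2=1$. Hence $c_1=c_2=c_3$; call this element $c(m,n)$. Its square is $1$. Commutation of $X_1^mZ_2^mZ_3^m$ with $Z_1^nX_2^nZ_3^n$ gives $c(m,n)=c(n,m)$. The product of the four generators of index $n$ is $-1$ in $C_5$, and evaluates to $(X_2^nZ_2^n)^2$ in $B$. So $c(n,n)=-1$.

\emph{Step 2: the sixth context.} We show by induction on $k$ that $c(k,n)=1$ for $n>k$. By Step~1 and the induction hypothesis, the $X_2^m$ and $Z_2^m$ with $m\leq k$ satisfy the Pauli relations. So the $2^k$ conjugates of $Q_k$ by products of these $Z_2^m$ sum to $1$. Consequently
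\begin{equation}\label{eq:full}
  \text{if $t$ commutes with $B_2$ and $Q_kt=0$, then $t=0$.}
\end{equation}
Commutativity of $C_6$ gives $Q_k[X_3^k,Z_3^n]=0$. By~\eqref{eq:full}, $c(k,n)=1$. Hence all Pauli relations hold in $B$, and we obtain a morphism $\rho\colon M\otimes M\otimes M\to B$. Commutativity of $C_6$ also gives $Q_k[x_k,z_k]=0$. So by~\eqref{eq:full} the pairs (i) and (ii) commute in $B$.

\emph{Step 3: the algebra $D$.} Let $e\in E_m$. The image of $P_me$ is supported under $P_m$, which is a minimal projection in the first $m$ factors of the first copy of $M$. It commutes with $X_1$, $B_2$ and $B_3$, and by (i) with $Z_1^n$ for $n>m$. So it equals $P_mg_m(e)$ for a unique $g_m(e)\in B$ that commutes with the range of $\rho$. This defines unital morphisms $g_m\colon E_m\to B$.

For $m<l$ and $e\in E_m\cap E_l$, the pairs (ii) show that $P_lg_l(e)+Z_1^mP_lZ_1^mg_m(e)$ commutes with $Z_1^m$. Conjugating by $Z_1^m$ and multiplying by $P_l$ gives $P_lg_l(e)=P_lg_m(e)$, so $g_l(e)=g_m(e)$. Thus the $g_m$ extend to a morphism $g\colon D\to B$ that commutes with $\rho$. As $M$ is a limit of matrix algebras, $\rho$ and $g$ combine to a morphism on $M\otimes M\otimes M\otimes D$. It agrees with the given morphisms on the generators of each $C_i$.
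\end{proof}

\begin{corollary}\label{cor:six}
For a separable unital C*-algebra $A$ with $A\cong A\otimes M_{2^\infty}$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is a colimit in $\Cat{Cstar}$ of commutative C*-algebras;
\item[(b)] $A$ has a real form;
\item[(c)] $A$ is the colimit in $\Cat{Cstar}$ of six of its commutative C*-subalgebras.
\end{enumerate}
\end{corollary}
\begin{proof}
If $R$ is a real form of $A$, then $A$ is isomorphic to the complexification of $M\otimes R$. Now use Theorem~\ref{thm:six} and Proposition~\ref{prop:necessary}.
\end{proof}

The following lower bound holds for arbitrary commutative subalgebras. For parity constraints in which each observable occurs twice, it is a case of Arkhipov's planarity criterion~\cite{Ark}.

\begin{proposition}\label{prop:four}
A C*-algebra that is the colimit of at most four commutative subalgebras has a character.
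\end{proposition}
\begin{proof}
Call the subalgebras $C_1,\dots,C_4$, allowing repetitions, and put $C_{ij}=C_i\cap C_j$. The C*-algebras generated by $C_{12}\cup C_{34}$, by $C_{13}\cup C_{24}$ and by $C_{14}\cup C_{23}$ commute with each other. Let $\rho$ be an irreducible complex representation of the C*-algebra that these three generate. Their weak closures under $\rho$ are commuting factors, and any two of them together also generate a factor. Nonzero elements of a factor and of its commutant have nonzero product. So a product of three nonzero elements, one from each weak closure, is nonzero.

Choose a character of each $\rho(C_{ij})$, and fix $i$. The three algebras $\rho(C_{ij})$ with $j\neq i$ lie in the three different factors. By the above, the spectrum of the algebra they generate is the full product of their spectra. So the three chosen characters have a common extension, which we pull back along $\rho$ and extend to a character of $C_i$. The four characters so obtained agree on intersections, and hence induce a character of the colimit.
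\end{proof}

We end with three remarks on the scope of these results.
\begin{itemize}
\item The lower bound five is attained. Step~1 in the proof of Theorem~\ref{thm:six}, for a single index, recovers the known fact that the five contexts of one pentagram present $M_8(\C)$. We do not know whether six can be replaced by five in Corollary~\ref{cor:six}, nor whether absorption of the Jiang--Su algebra suffices for a finite bound.

\item Over the real scalars no symmetry hypothesis is needed, because Theorems~\ref{thm:real} and~\ref{thm:six} apply to complex algebras regarded as real ones. In particular, every separable unital $A\cong A\otimes M_{2^\infty}$ is, as a real C*-algebra, the colimit of six contexts. Complexifying, $A\oplus A\op$ is the colimit in $\Cat{Cstar}$ of six commutative subalgebras.

\item Theorem~\ref{thm:complex} does not extend as stated to algebras with characters. A free product of commutative C*-algebras satisfies (a), but has no wide real form. We have no characterization in that case.
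\end{itemize}

\begin{thebibliography}{99}
\bibitem{Ark} A.~Arkhipov. Extending and characterizing quantum magic games. arXiv:1209.3819, 2012.
\bibitem{BH} B.~van den Berg and C.~Heunen. Noncommutativity as a colimit. \emph{Appl. Categ. Structures}, 20:393--414, 2012.
\bibitem{BR} B.~Blackadar and M.~R{\o}rdam. On the OpenAI resolution of the quasitrace problem for C*-algebras. arXiv:2612.08292, 2026.
\bibitem{BW1} L.~J. Bunce and J.~D.~M. Wright. The Mackey--Gleason problem. \emph{Bull. Amer. Math. Soc.}, 26:288--293, 1992.
\bibitem{BW2} L.~J. Bunce and J.~D.~M. Wright. On Dye's theorem for Jordan operator algebras. \emph{Expo. Math.}, 11:91--95, 1993.
\bibitem{Chr} E.~Christensen. Measures on projections and physical states. \emph{Comm. Math. Phys.}, 86:529--538, 1982.
\bibitem{DH} A.~D{\"o}ring and J.~Harding. Abelian subalgebras and the Jordan structure of a von Neumann algebra. \emph{Houston J. Math.}, 42:559--568, 2016.
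\bibitem{Dye} H.~A. Dye. On the geometry of projections in certain operator algebras. \emph{Ann. of Math.}, 61:73--89, 1955.
\bibitem{FF} C.~Flori and T.~Fritz. (Almost) C*-algebras as sheaves with self-action. \emph{J. Noncommut. Geom.}, 11:1069--1113, 2017.
\bibitem{Fritz} T.~Fritz. Curious properties of free hypergraph C*-algebras. \emph{J. Operator Theory}, 83:423--445, 2020.
\bibitem{Gleason} A.~M. Gleason. Measures on the closed subspaces of a Hilbert space. \emph{J. Math. Mech.}, 6:885--893, 1957.
\bibitem{Ham} J.~Hamhalter. Dye's theorem and Gleason's theorem for AW*-algebras. \emph{J. Math. Anal. Appl.}, 422:1103--1115, 2015.
\bibitem{HO} H.~Hanche-Olsen. On the structure and tensor products of JC-algebras. \emph{Canad. J. Math.}, 35:1059--1074, 1983.
\bibitem{Her} I.~N. Herstein. \emph{Topics in Ring Theory}. University of Chicago Press, 1969.
\bibitem{HR} C.~Heunen and M.~L. Reyes. Active lattices determine AW*-algebras. \emph{J. Math. Anal. Appl.}, 416:289--313, 2014.
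\bibitem{JR} N.~Jacobson and C.~E. Rickart. Homomorphisms of Jordan rings of self-adjoint elements. \emph{Trans. Amer. Math. Soc.}, 72:310--322, 1952.
\bibitem{Jones} V.~F.~R. Jones. A $\mathrm{II}_1$ factor anti-isomorphic to itself but without involutory antiautomorphisms. \emph{Math. Scand.}, 46:103--117, 1980.
\bibitem{KM} A.~Kalev and C.~A. Miller. Rigidity of the magic pentagram game. \emph{Quantum Sci. Technol.}, 3:015002, 2018.
\bibitem{Li} B.~Li. \emph{Real Operator Algebras}. World Scientific, 2003.
\bibitem{Mermin} N.~D. Mermin. Hidden variables and the two theorems of John Bell. \emph{Rev. Modern Phys.}, 65:803--815, 1993.
\bibitem{Rieffel} M.~A. Rieffel. Induced representations of C*-algebras. \emph{Adv. Math.}, 13:176--257, 1974.
\bibitem{Slofstra} W.~Slofstra. Tsirelson's problem and an embedding theorem for groups arising from non-local games. \emph{J. Amer. Math. Soc.}, 33:1--56, 2020.
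\end{thebibliography}

\end{document}
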